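\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Entropic independence via pinning one coordinate}
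\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entropic independence bounds the relative entropy between the one-site marginals of two measures in terms of the relative entropy between the measures themselves. Jain, Pham, and Vuong recently showed that it follows from a lower bound on the marginals together with $\ell_2$-independence under pinnings of at most $cn$ coordinates. Their proof goes through a continuous-time localization process of Chen and Eldan and a sparse form of convex duality.

We prove their theorem by a short induction on the number of coordinates that may be pinned. The induction uses the chain rule and the inequalities of Pinsker and Jensen. It also improves the constant in the underlying quadratic stability inequality from $8\alpha/c$ to $4\alpha+2/c$, where $\alpha$ is the $\ell_2$-independence parameter. For $\alpha\ge2$, the new constant is optimal up to an absolute factor.
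\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many proofs of modified log-Sobolev inequalities for discrete distributions condition the distribution, one element at a time, until it becomes easy to analyze. Such a proof must show that each conditioning removes only a small fraction of the entropy. Entropic independence, introduced by Anari, Jain, Koehler, Pham, and Vuong \cite{AJKPV}, is the property that guarantees this.

Let $1\le k\le n$ and $[n]:=\{1,\dots,n\}$. Given a probability measure $\mu$ on $\binom{[n]}{k}$, let $q_\mu$ be the law of a uniformly random element of $S\sim\mu$, so that
\[
q_\mu(i)=\frac1k\,\P_{S\sim\mu}[i\in S]\qquad(i\in[n]).
\]

\begin{definition}[Entropic independence]
We call a probability measure $\nu$ on $\binom{[n]}{k}$ \emph{$C$-entropically independent} if
\[
\KL(q_\mu\|q_\nu)\le\frac Ck\,\KL(\mu\|\nu)\qquad\text{for all probability measures }\mu\ll\nu.
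\]
\end{definition}

\subsection{Existing criteria and their proofs}

Several results derive entropy inequalities of this kind from bounds on the influence matrix $\Psi$, which is defined in Section~\ref{sec:influence}.

\begin{enumerate}
\item Chen, Liu, and Vigoda \cite{CLV} assume spectral independence \cite{ALO} and bounded marginals under every pinning. Anari et al.\ \cite{AJKPV} assume spectral independence under every external field.

\item Chen and Eldan \cite{CE} show that a bound on $\|\Psi\|_{\op}$ under every pinning implies \emph{quadratic stability}: the squared distance between the means of $\mu$ and $\nu$ is at most a constant times $\KL(\mu\|\nu)$. They construct a continuous-time jump process that gradually replaces an external field by a random pinning. This shows that the mean is a Lipschitz function of the field, and convex duality then gives the inequality.

\item Jain, Pham, and Vuong \cite{JPV} show that it is enough to bound $\|\Psi\|_{\op}$ under pinnings of at most $\lceil cn\rceil$ coordinates. They run the Chen--Eldan process for sparse fields, taking its martingale property and its drift formula from \cite{CE}. They then integrate the Lipschitz bound to control the log-Laplace transform, apply the Donsker--Varadhan formula to sparse linear functions, and evaluate the resulting conjugate as a Ky Fan norm. Their theorem fills a gap in the analysis \cite{JMPV} of the down-up walk on independent sets of a given size.
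\end{enumerate}

\subsection{Our contribution}

We give a short, self-contained proof of the main theorem of \cite{JPV}, with a better constant. The proof compares $\mu$ with $\nu$ directly, and needs no external fields, no jump process, and no duality.

A measure on $\{\pm1\}^n$ is \emph{$c$-sparse $\alpha$-$\ell_2$-independent} if its influence matrix has operator norm at most $\alpha$ after any feasible pinning of at most $\lceil cn\rceil$ coordinates. We write $\wt\nu$ for the law of the $\pm1$ indicator vector of $S\sim\nu$, and $m(\cdot)$ for the mean vector.

\begin{theorem}[Entropic independence]\label{thm:EI}
Let $b\in(0,1)$, $c\in(0,1]$, and $\alpha>0$. Assume that a probability measure $\nu$ on $\binom{[n]}{k}$ has the following two properties:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item each nonzero marginal $\P_{S\sim\nu}[i\in S]$ is at least $b$;
\item $\wt\nu$ is $c$-sparse $\alpha$-$\ell_2$-independent.
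\end{enumerate}
Then $\nu$ is $C$-entropically independent with $C=(2\alpha+c^{-1})/(2b)$, and also with $C=2\alpha/(bc)$.
\end{theorem}

As in \cite{JPV}, the substance of the theorem is an inequality on the cube.

\begin{theorem}[Quadratic stability]\label{thm:QS}
Let $c\in(0,1]$ and $\alpha>0$, and let $\nu$ be a $c$-sparse $\alpha$-$\ell_2$-independent probability measure on $\{\pm1\}^n$. Every probability measure $\mu\ll\nu$ satisfies
\[
\|m(\mu)-m(\nu)\|_2^2\;\le\;\Bigl(4\alpha+\frac2c\Bigr)\KL(\mu\|\nu)\;\le\;\frac{8\alpha}{c}\,\KL(\mu\|\nu).
\]
\end{theorem}

\begin{remark}
With the constants $2\alpha/(bc)$ and $8\alpha/c$, these are Theorems~1.2 and~1.5 of \cite{JPV}, under the same hypotheses. The sharper constants show that the cost of restricting to sparse pinnings is additive rather than multiplicative. Section~\ref{sec:examples} shows that both terms of $4\alpha+2/c$ are needed.
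\end{remark}

\paragraph{\bf Proof techniques}
Let $d=m(\mu)-m(\nu)$. We draw the value of coordinate $i$ from $\mu$ and pin \emph{both} measures to that value. On average, this has two effects.
\begin{itemize}
\item The relative entropy drops by at least $d_i^2/2$. These drops sum over $i$ to at least $\|d\|_2^2/2$.
\item The vector $d$ moves by $-d_i\Psi e_i$, so $\|d\|_2^2$ drops by at most $2d_i\langle d,\Psi e_i\rangle$. These bounds sum over $i$ to $2\langle d,\Psi d\rangle\le2\alpha\|d\|_2^2$.
\end{itemize}
Thus, for a uniformly random $i$, the squared distance falls at most $4\alpha$ times as fast as the relative entropy. Theorem~\ref{thm:QS} follows by induction on the number of pinnings allowed.

The individual ingredients are familiar. Combining the chain rule with Pinsker's inequality one coordinate at a time is Marton's method for transportation inequalities \cite{Marton}. The formula for the mean after one pinning underlies the coordinate-by-coordinate localization of \cite[Section~3.1]{CE}, and the Lipschitz arguments of \cite{CE,JPV} also follow the mean of $\nu$ along pinnings drawn from another measure. Kaufman, Kyng, and Sold\`a \cite{KKS} prove Chernoff bounds from $\ell_\infty$-independence by an induction that pins one random element; they work with moment generating functions and assume control of all pinnings. The passage from Theorem~\ref{thm:QS} to Theorem~\ref{thm:EI} is the $\chi^2$ comparison of \cite{JPV}, which we repeat. Our contribution is the induction in Proposition~\ref{prop:induction}.

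\subsection{Organization}
Section~\ref{sec:prelims} fixes notation and recalls three standard facts. Section~\ref{sec:influence} computes the effect of one pinning, and Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:examples}, which is not needed for the proofs, gives matching examples.

\section{Preliminaries}\label{sec:prelims}

\subsection{Pinnings}
All measures are probability measures on finite sets. For a measure $\nu$ on $\{\pm1\}^n$, let $m(\nu):=\E_{X\sim\nu}[X]$, and let $\nu_i$ be the law of $X_i$. A \emph{pinning} is a vector $u\in\{-1,0,1\}^n$, and its \emph{size} is its number of nonzero entries. It is \emph{feasible} for $\nu$ if the event
\[
\{X_j=u_j\text{ for all }j\text{ with }u_j\ne0\}
\]
has positive probability. In that case $\cR_u\nu$ denotes $\nu$ conditioned on this event, still regarded as a measure on $\{\pm1\}^n$. For a single coordinate we write $\nu^{i,s}:=\nu(\,\cdot\mid X_i=s)$. The standard basis of $\R^n$ is $e_1,\dots,e_n$.

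\subsection{Entropy and divergences}
For $\mu\ll\nu$, the relative entropy is $\KL(\mu\|\nu):=\sum_x\mu(x)\log(\mu(x)/\nu(x))\ge0$, with natural logarithms.

\begin{fact}\label{fact:standard}
Let $\mu\ll\nu$ be measures on $\{\pm1\}^n$, and let $i\in[n]$. Then
\begin{align}
\KL(\mu\|\nu)&=\KL(\mu_i\|\nu_i)+\E_{s\sim\mu_i}\KL(\mu^{i,s}\|\nu^{i,s}),\label{eq:chain}\\
\KL(\mu_i\|\nu_i)&\ge\tfrac12\bigl(m_i(\mu)-m_i(\nu)\bigr)^2.\label{eq:pinsker}
\end{align}
Moreover, for measures $p\ll q$ on any finite set,
\begin{equation}\label{eq:chi}
\KL(p\|q)\le\sum_{x:\,q(x)>0}\frac{(p(x)-q(x))^2}{q(x)}.
\end{equation}
\end{fact}

The chain rule \eqref{eq:chain} comes from writing $\mu(x)=\mu_i(x_i)\mu^{i,x_i}(x)$, and likewise for $\nu$. Inequality \eqref{eq:pinsker} is Pinsker's inequality on two points. Indeed, if $\nu_i$ is not a point mass, the left side is a function of $y=m_i(\mu)$ that vanishes with its derivative at $y=m_i(\nu)$ and has second derivative $1/(1-y^2)\ge1$; otherwise both sides are zero. Finally, \eqref{eq:chi} follows from $\log z\le z-1$.

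\section{Influence matrices and pinning one coordinate}\label{sec:influence}

The \emph{influence matrix} of a measure $\nu$ on $\{\pm1\}^n$ is the $n\times n$ matrix with entries
\[
\Psi(\nu)_{ji}:=
\begin{cases}
\Cov_\nu(X_j,X_i)/\Var_\nu(X_i)&\text{if }\Var_\nu(X_i)>0,\\
0&\text{otherwise.}
\end{cases}
\]
The rows and columns of deterministic coordinates are zero. In \cite{JPV} they are deleted, which gives the same $\ell_2\to\ell_2$ operator norm $\|\cdot\|_{\op}$.

\begin{definition}[Sparse $\ell_2$-independence \cite{JPV}]
The measure $\nu$ is \emph{$c$-sparse $\alpha$-$\ell_2$-independent} if $\|\Psi(\cR_u\nu)\|_{\op}\le\alpha$ for every feasible pinning $u$ of size at most $\lceil cn\rceil$.
\end{definition}

In the next lemma, the pinned value is drawn from $\mu_i$. Since $\mu\ll\nu$, every such value is feasible for both measures, and $\mu^{i,s}\ll\nu^{i,s}$.

\begin{lemma}[Pinning one coordinate]\label{lem:one}
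Let $\mu\ll\nu$ be measures on $\{\pm1\}^n$, and put $d:=m(\mu)-m(\nu)$. For every $i\in[n]$,
\begin{align}
\E_{s\sim\mu_i}\KL(\mu^{i,s}\|\nu^{i,s})&\le\KL(\mu\|\nu)-\tfrac12d_i^2,\label{eq:entropy-step}\\
\E_{s\sim\mu_i}\bigl[m(\mu^{i,s})-m(\nu^{i,s})\bigr]&=d-d_i\,\Psi(\nu)e_i.\label{eq:mean-step}
\end{align}
\end{lemma}

\begin{proof}
Combining \eqref{eq:chain} and \eqref{eq:pinsker} gives \eqref{eq:entropy-step}. For \eqref{eq:mean-step}, note that every function of $X_i\in\{\pm1\}$ is affine. Hence $\E_\nu[X\mid X_i]=m(\nu)+(X_i-m_i(\nu))\,w$ for some $w\in\R^n$. Taking the covariance with $X_i$ shows that $w=\Psi(\nu)e_i$ if $\Var_\nu(X_i)>0$; if $X_i$ is deterministic, the same choice of $w$ works trivially. Therefore
\[
m(\nu^{i,s})=m(\nu)+(s-m_i(\nu))\,\Psi(\nu)e_i.
\]
The average of this over $s\sim\mu_i$ is $m(\nu)+d_i\Psi(\nu)e_i$, while the average of $m(\mu^{i,s})$ is $m(\mu)$.
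\end{proof}

\section{Quadratic stability via induction and proof of Theorem~\ref{thm:EI}}\label{sec:proof}

\subsection{The induction}

\begin{proposition}\label{prop:induction}
Let $\alpha>0$ and let $t\ge0$ be an integer. Let $\nu$ be a measure on $\{\pm1\}^n$ such that $\|\Psi(\cR_u\nu)\|_{\op}\le\alpha$ for every feasible pinning $u$ of size less than $t$. Then, for all $\mu\ll\nu$,
\[
\|m(\mu)-m(\nu)\|_2^2\le\Bigl(4\alpha+\frac{2n}{t+1}\Bigr)\KL(\mu\|\nu).
\]
\end{proposition}

\begin{proof}
We induct on $t$, with $n$ and $\alpha$ fixed. Write $d:=m(\mu)-m(\nu)$, $H:=\KL(\mu\|\nu)$, and $\Psi:=\Psi(\nu)$. The left side of \eqref{eq:entropy-step} is nonnegative, so $d_i^2\le2H$ for every $i$. Summing over $i$ proves the case $t=0$.

Let $t\ge1$ and $K:=4\alpha+2n/t$. Each $\nu^{i,s}$ satisfies the hypothesis with $t-1$ in place of $t$, since pinning $\nu^{i,s}$ amounts to pinning $\nu$ on at most one more coordinate. Hence, for every $i$,
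\begin{align*}
\|d\|_2^2-2d_i\langle d,\Psi e_i\rangle
&\le\|d-d_i\Psi e_i\|_2^2\\
&\le\E_{s\sim\mu_i}\|m(\mu^{i,s})-m(\nu^{i,s})\|_2^2&&\text{by \eqref{eq:mean-step} and Jensen's inequality}\\
&\le K\,\E_{s\sim\mu_i}\KL(\mu^{i,s}\|\nu^{i,s})&&\text{by induction}\\
&\le K\bigl(H-\tfrac12d_i^2\bigr)&&\text{by \eqref{eq:entropy-step}.}
\end{align*}
The hypothesis for the empty pinning gives $\sum_id_i\langle d,\Psi e_i\rangle=\langle d,\Psi d\rangle\le\alpha\|d\|_2^2$. Averaging over $i\in[n]$ therefore yields
\[
\Bigl(1+\frac{K-4\alpha}{2n}\Bigr)\|d\|_2^2\le KH.
\]
The factor on the left equals $1+1/t$, so
\[
\|d\|_2^2\le\frac{t}{t+1}\,KH\le\Bigl(4\alpha+\frac{2n}{t+1}\Bigr)H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QS}]
The first inequality follows from Proposition~\ref{prop:induction} with $t=\lceil cn\rceil$. If $\nu$ is a point mass, then $\mu=\nu$ and the second inequality is trivial. Otherwise $\Psi(\nu)$ has a diagonal entry equal to $1$, so $\alpha\ge1$ and $4\alpha+2/c\le8\alpha/c$.
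\end{proof}

\subsection{Proof of Theorem~\ref{thm:EI}}

\begin{proof}[Proof of Theorem~\ref{thm:EI}]
Let $\mu\ll\nu$ and $d:=m(\wt\mu)-m(\wt\nu)$. Then $q_\mu\ll q_\nu$ and $q_\mu(i)-q_\nu(i)=d_i/(2k)$. By assumption~(a), each nonzero $q_\nu(i)$ is at least $b/k$. So \eqref{eq:chi} gives
\[
\KL(q_\mu\|q_\nu)\le\sum_{i=1}^n\frac kb\cdot\frac{d_i^2}{4k^2}=\frac{\|d\|_2^2}{4bk}.
\]
By assumption~(b), Theorem~\ref{thm:QS} applies to $\wt\mu\ll\wt\nu$. Since $\KL(\wt\mu\|\wt\nu)=\KL(\mu\|\nu)$, we obtain
\[
\KL(q_\mu\|q_\nu)\le\frac{2\alpha+c^{-1}}{2bk}\,\KL(\mu\|\nu)\le\frac{2\alpha}{bck}\,\KL(\mu\|\nu).\qedhere
\]
\end{proof}

\section{Examples: optimality of the quadratic stability constant}\label{sec:examples}

\begin{proposition}
Fix $\alpha\ge2$ and $c\in(0,1]$. Suppose that $\|m(\mu)-m(\nu)\|_2^2\le K\KL(\mu\|\nu)$ holds for every $n$, every $c$-sparse $\alpha$-$\ell_2$-independent $\nu$ on $\{\pm1\}^n$, and every $\mu\ll\nu$. Then
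\[
K\ge\frac{\max\{\lfloor\alpha\rfloor,\,c^{-1}\}}{\log2}.
\]
\end{proposition}

\begin{proof}
Let $\one$ be the all-ones vector. In both examples we take $\mu=\delta_{\one}$.

First let $n=\lfloor\alpha\rfloor$, and let $\nu$ be uniform on $\{\one,-\one\}$. Its influence matrix is the all-ones matrix, of norm $n\le\alpha$, and every nonempty feasible pinning leaves a point mass. Here $\|m(\mu)-m(\nu)\|_2^2=n$ and $\KL(\mu\|\nu)=\log2$. Thus $K\ge\lfloor\alpha\rfloor/\log2$.

Next let $n\ge2$, $N:=\lceil cn\rceil$, and $\eps:=2^{-N}/n$. Take $\nu:=(1-\eps)U+\eps\delta_{\one}$, where $U$ is uniform on the cube. After $r\le N$ coordinates are pinned, the remaining ones are distributed as a mixture of the uniform measure and the all-ones point. The weight $p$ of that point is zero if some pinned value is $-1$, and otherwise
\[
p=\frac{\eps}{\eps+(1-\eps)2^{-r}}\le2^r\eps\le\frac1n.
\]
The unpinned coordinates have variance $1-p^2$ and pairwise covariance $p-p^2$. On these coordinates, the influence matrix therefore has diagonal entries $1$ and off-diagonal entries $p/(1+p)\le1/n$, so its norm is at most $2\le\alpha$. On the other hand,
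\[
\|m(\mu)-m(\nu)\|_2^2=(1-\eps)^2n
\qquad\text{and}\qquad
\KL(\mu\|\nu)\le\log(1/\eps)=N\log2+\log n.
\]
Letting $n\to\infty$ gives $K\ge1/(c\log2)$.
\end{proof}

\end{document}
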